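\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}

\begin{document}

\title{NON-EINSTEINIAN BLACK HOLES AND UNIQUENESS THEOREMS IN SEVEN-DIMENSIONAL WEYL--YANG--KALUZA--KLEIN THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the source-free Weyl--Yang equation in $(4+3)$ dimensions for a spherically symmetric Kaluza--Klein metric with a generalized Wu--Yang potential. The lapse, the size and squashing of the three-sphere, and both gauge profiles are arbitrary radial functions. We show that a non-Einsteinian black hole carries no electric field and is either a warped product over the Sasaki--Einstein space $T^{1,1}$ or a doubly warped product over $S^2\times S^3$. Both classes are realized. The first contains monopole black holes with non-parallel Ricci tensor, which exist globally on an explicit interval of a hair parameter. One of them is given in closed form, and the interval is sharp when the scalar curvature vanishes. The second contains an open family of black holes with scalar hair that approach $AdS_4\times S^3$. We also prove that Kuyrukcu's Reissner--Nordstr\"om--de Sitter dyon is the only black hole with nonzero field strength in his round-sphere ansatz, and that the Schwarzschild solution times $S^3$ is the only black hole in our ansatz that is asymptotically flat with extra dimensions of finite size.
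\end{abstract}

\section{Introduction}

Curvature-squared gravity goes back to Weyl~\cite{weyl}. Its torsion-free Yang--Mills (YM) form, the Weyl--Yang (WY) theory, was studied by Stephenson~\cite{stephenson}, Kilmister and Newman~\cite{kilmister}, Yang~\cite{yang} and Fairchild~\cite{fairchild}. Static solutions in four dimensions were given by Pavelle~\cite{pavelle}, Thompson~\cite{thompson} and Ni~\cite{ni}, and the subject was reviewed by Guilfoyle and Nolan~\cite{guilfoyle}. The Kaluza--Klein extension, known as the WYKK theory, was developed by Ba\c{s}kal and Kuyrukcu~\cite{baskal} and by Kuyrukcu~\cite{K14,K21}.

The source-free master equation is
\begin{equation}\label{yang}
\hat D\,\hat\star\hat{\mathcal R}_{AB}=0\qquad\Longleftrightarrow\qquad \hat\nabla_A\hat R_{BC}=\hat\nabla_B\hat R_{AC}.
\end{equation}
It says that the Ricci tensor is a Codazzi tensor, and it forces the scalar curvature $\mathcal R$ to be constant. Every metric with parallel Ricci tensor is a solution. The theory therefore goes beyond Einstein spaces and their products only through solutions whose Ricci tensor is not parallel.

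Kuyrukcu~\cite{K} investigated (\ref{yang}) in seven dimensions with a Wu--Yang potential, a warped three-sphere and $g_{tt}g_{rr}=-1$. He obtained three black holes: a Reissner--Nordstr\"om--de Sitter (RNdS) dyon, the Schwarzschild--(anti-)de Sitter solution times $S^3$, and a Tangherlini-type solution. The first and the third are Einstein spaces, and the second is a product of Einstein spaces. Two further branches, with a growing warping function and an electric field or with a nonconstant magnetic profile, were left unsolved. To our knowledge, no WYKK black hole with a nonzero gauge field and a non-parallel Ricci tensor has been given since.

In Riemannian geometry, (\ref{yang}) defines harmonic curvature~\cite[chapter 16]{besse}. The closest work is that of Derdzinski and Piccione~\cite{DP,DP2}, who derived the local equations for warped products and constructed compact examples over surfaces. Our equations (\ref{heq}) and (\ref{ueq}) are the static Lorentzian form of their equations in~\cite{DP}. Invariant Codazzi tensors on homogeneous spaces were studied by D'Atri~\cite{datri} and by Marshall Reber and Terek~\cite{reber}. In four dimensions, static solutions are also known for the weaker equation of Cotton gravity~\cite{harada,gog}.

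The article is organized as follows. In section 2 we reduce (\ref{yang}) to a radial equation and an algebraic one. In section 3 we solve the algebraic equation and classify the non-Einsteinian solutions (Theorem~\ref{t1}). We then prove the uniqueness of the RNdS dyon, which settles the two remaining branches of~\cite{K} for black holes (Theorem~\ref{t2}). In section 4 we construct the exact monopole black hole (\ref{exact}), the family containing it (Theorem~\ref{t3}) and black holes with scalar hair (Theorem~\ref{t4}). That section ends with a no-hair theorem (Theorem~\ref{t5}). Section 5 contains our conclusions.

We use exterior forms and the signature $(-,+,\dots,+)$. As in~\cite{K}, the field equation is (\ref{yang}), and the coframe variation of the action is regarded as defining an energy-momentum tensor, which is not required to vanish.

\section{Ansatz and gravitational field equations}

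Let $\sigma_i$ and $\Sigma_i$ be left-invariant one-forms on two copies of $SU(2)$, with $d\sigma_1=-\sigma_2\wedge\sigma_3$, $d\Sigma_1=-\Sigma_2\wedge\Sigma_3$ and cyclically. We consider
\begin{equation}\label{metric}
\hat G=-N^2dt^2+d\rho^2+r^2(\sigma_1^2+\sigma_2^2)+\varphi^2\sum_{k=1}^2(\Sigma_k-w\sigma_k)^2+\chi^2(\Sigma_3-\sigma_3-a\,dt)^2 .
\end{equation}
The functions $N,r,\varphi,\chi>0$ and $w,a$ are smooth in the proper distance $\rho$, and a dot denotes $d/d\rho$. The level sets of $\rho$, which we call orbits, are $\mathbb R\times T$ with $T=(SU(2)\times SU(2))/U(1)\simeq S^2\times S^3$.

The gauge potential in (\ref{metric}) is the generalized Wu--Yang potential, in the gauge where the radial colour direction is the third axis. Up to signs, its field strength $F$ has the orthonormal components
\begin{equation}\label{F}
\fb=\frac{1-w^2}{r^2},\qquad \fe=\frac{\dot a}{N},\qquad \fu=\frac{\dot w}{r},\qquad \fv=\frac{aw}{Nr}.
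\end{equation}
The round-sphere ansatz of~\cite{K} is the case $\chi=\varphi$, $\dot r^2=N^2=f$, with $w-1$ and $a$ constant multiples of the profiles $K-1$ and $J/r$ used there. The ratio $\chi/\varphi$ squashes the fibre along the radial colour direction. Squashing along a fixed colour axis, which was also tried in~\cite{K}, breaks spherical symmetry and is not considered here.

We say that $\rho=0$ is a \emph{regular horizon} if $N$ extends to a smooth odd function with $\dot N(0)>0$, and the other five functions extend to smooth even functions with $r,\varphi,\chi>0$ and $a(0)=0$. If $w\equiv0$, a constant in $a$ is pure gauge.

Three geometries of $T$ will occur. The first is the Sasaki--Einstein space $T^{1,1}$~\cite{romans},
\begin{equation}\label{T11}
\gamma_{1,1}=\tfrac16(\sigma_1^2+\sigma_2^2+\Sigma_1^2+\Sigma_2^2)+\tfrac19(\Sigma_3-\sigma_3)^2,\qquad \mathrm{Ric}=4\gamma_{1,1}.
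\end{equation}
It has $w=0$ and so carries the unit Wu--Yang monopole. The second is the product $R^2d\Omega_2^2+L^2d\Omega_3^2$, for which $w=\pm1$, $r=R$ and $\varphi=\chi=L/2$. The third arises because the exchange $\sigma\leftrightarrow\Sigma$ preserves the form (\ref{metric}). It turns the product into its \emph{mirror form},
\begin{equation}\label{mirror}
\chi=L/2,\qquad \varphi^2=R^2+\chi^2,\qquad w=\pm\chi^2/\varphi^2,\qquad r=\chi R/\varphi .
\end{equation}

\subsection{Connection and curvature of the orbits}

Put $\nu=\Sigma_3-\sigma_3$, $\mu=(\sigma_3+\Sigma_3)/2$ and $D=\mathrm{diag}(-1,1)$. An orthonormal coframe of an orbit consists of $e^0=Ndt$, $e^7=\chi(\nu-a\,dt)$ and the two columns
\[
e_k=E\begin{pmatrix}\sigma_k\\ \Sigma_k\end{pmatrix}\quad(k=1,2),\qquad E=\begin{pmatrix}r&0\\-w\varphi&\varphi\end{pmatrix}.
\]
We define $B=EDE^{-1}$, $C=E^{-T}DE^{-1}$ and $\Gamma=E^{-T}E^{-1}=CB$. With $\beta=w\varphi/r$,
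\begin{equation}\label{BC}
B=\begin{pmatrix}-1&0\\2\beta&1\end{pmatrix},\qquad
C=\begin{pmatrix}(w^2-1)/r^2&w/(r\varphi)\\ w/(r\varphi)&1/\varphi^2\end{pmatrix}.
\end{equation}
We are free to multiply $E$ on the left by an orthogonal matrix.

Let the indices $\alpha,\alpha'=0,7$ refer to the Lorentzian plane of $e^0,e^7$. In this plane let $\xi$ be the vector with $dt(\xi)=0$ and $\nu(\xi)=1$. Identifying vectors with covectors, we have
\begin{equation}\label{xinu}
|\xi|^2=\chi^2,\qquad\langle\xi,\nu\rangle=1,\qquad|\nu|^2=\chi^{-2}-a^2/N^2 ,
\end{equation}
and $\xi$ is parallel to $\nu$ exactly when $a=0$. The structure equations on an orbit are
\[
de_1=(\mu+\tfrac12\nu B)\wedge e_2,\qquad de_2=-(\mu+\tfrac12\nu B)\wedge e_1,\qquad de^\alpha=-\xi^\alpha e_1^T\wedge Ce_2 .
\]
Let $B_s$ and $B_a$ be the symmetric and antisymmetric parts of $B$. The nonzero connection blocks are
\begin{gather*}
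\omega_{12}=-\omega_{21}=-(\mu+\sM_\alpha e^\alpha),\qquad \omega_{1\alpha}=\sP_\alpha e_2,\qquad\omega_{2\alpha}=-\sP_\alpha e_1,\\
\sP_\alpha=\tfrac12(\xi_\alpha C+\nu_\alpha B_a),\qquad \sM_\alpha=\tfrac12(\nu_\alpha B_s-\xi_\alpha C).
\end{gather*}
The curvature blocks needed for the Ricci tensor are
\begin{gather*}
\Omega_{1\alpha}=(\sM_{\alpha'}\sP_\alpha-\tfrac12\nu_{\alpha'}\sP_\alpha B)\,e^{\alpha'}\wedge e_1,\\
\Omega_{12}=\tfrac12(e_1^T\wedge\Gamma e_2)\,\mathbf 1+\tfrac12(e_1^T\wedge Ce_2)(B_s-\chi^2C)+(\sP_\alpha e_2)\wedge(\sP^\alpha e_1)^T .
\end{gather*}
Contracting, we find that the Ricci tensor $\mathrm{Ric}^o$ of the orbit consists of a block on the Lorentzian plane and a $2\times2$ block acting on each $e_k$:
\begin{equation}\label{orbitric}
\mathrm{Ric}^o_1=\tfrac12(\tr C^2)\,\xi\otimes\xi-\beta^2\,\nu\otimes\nu,\qquad
\mathrm{Ric}^o_2=\Gamma-\tfrac12\chi^2C^2+\tfrac18|\nu|^2[B,B^T].
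\end{equation}

\subsection{Reduced field equations}

The metric is invariant under the isotropy $U(1)$ and under the simultaneous reversal of $t,\sigma_2,\sigma_3,\Sigma_2,\Sigma_3$. Hence its Ricci endomorphism is $\lambda_\rho\oplus S$, where $\lambda_\rho$ acts on $\partial_\rho$. The tangential part $S$ has a block $S_1$ on the Lorentzian plane and a real symmetric block $S_2$ acting on each $e_k$. If $g$ is the orbit metric and $\Pi=\frac12g^{-1}\dot g$, then
\begin{equation}\label{gauss}
S=\mathrm{Ric}^o-\dot\Pi-(\tr\Pi)\Pi,\qquad\lambda_\rho=-\tr\dot\Pi-\tr\Pi^2 .
\end{equation}

The components of (\ref{yang}) that involve $\partial_\rho$ give
\begin{equation}\label{radial}
\dot S=\Pi(\lambda_\rho-S),\qquad[S,\Pi]=0,
\end{equation}
where $S$ is differentiated in a $\rho$-independent frame. By (\ref{gauss}), the first of these is an analytic third-order differential equation for $g$ in normal form. Every solution is therefore real analytic where $N>0$, and an analytic identity that holds on one subinterval holds throughout.

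The remaining components say that $S$ is a Codazzi tensor of the orbit. In other words, $\theta^A=S^A{}_Be^B$ satisfies $d\theta^A+\omega^A{}_B\wedge\theta^B=0$. The equation for $\theta_1=S_2e_1$ reads
\begin{equation}\label{alg}
\nu_\alpha(S_2B-B_sS_2)+\xi_\alpha CS_2=(S_1\xi)_\alpha C+(S_1\nu)_\alpha B_a .
\end{equation}

\section{Classification of the solutions}

In this section we assume that $\chi\equiv\varphi$ or that there is a regular horizon. Let $s_1,s_2$ be the eigenvalues of $S_2$.

\subsection{The $s_1\not\equiv s_2$ case}

We work on an interval where $\delta=s_1-s_2\ne0$ and rotate $E$ so that $S_2$ is diagonal. With $b=(B_{12}-B_{21})/2$, the four entries of (\ref{alg}) are
\begin{gather}
C_{11}(S_1-s_1)\xi=0,\qquad C_{22}(S_1-s_2)\xi=0,\label{e1}\\
(S_1-s_2)(C_{12}\xi+b\nu)=\delta B_{12}\nu,\qquad (S_1-s_1)(C_{12}\xi-b\nu)=-\delta B_{21}\nu.\label{e2}
\end{gather}
The sum of the last two equations is
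\begin{equation}\label{e3}
C_{12}(2S_1-s_1-s_2)\xi=b\,\delta\,\nu .
\end{equation}
By (\ref{e1}), at least one of $C_{11},C_{22}$ vanishes. Since $\det C<0$, we have $C_{12}\neq0$. There are two possibilities.

\subsubsection{Case I: $\tr C\not\equiv0$}

After relabelling and shrinking the interval, $C_{11}=0\neq C_{22}$. Then $S_1\xi=s_2\xi$, and (\ref{e3}) gives $C_{12}\xi+b\nu=0$. Thus $a=0$ and $b=-\chi^2C_{12}$, and the first equation of (\ref{e2}) gives $B_{12}=0$.

Since $BE=ED$, the first row of $E$ is a left eigenvector of $D$. After exchanging $\sigma$ and $\Sigma$ if necessary, $E$ is therefore the triangular matrix of section 2.1, up to the signs of its rows. By (\ref{BC}), $C_{11}=0$ means $w^2=1$, and $b=-\chi^2C_{12}$ means $\chi=\varphi$. Hence $T$ is a product $S^2\times S^3$, in direct or mirror form, for every $\rho$.

\subsubsection{Case II: $\tr C\equiv0$}

We show that this case cannot occur. Here $C_{11}=C_{22}=0$, and (\ref{BC}) gives $r^2=\varphi^2(1-w^2)$. Since $\Gamma=CB$ is symmetric and $\tr B=0$, the matrix $B$ is off-diagonal and $\Gamma=\mathrm{diag}(A_1^{-2},A_2^{-2})$. The $A_i^2$ are the eigenvalues $\varphi^2(1\mp w)$ of $E^TE$, and the coframe is proportional to $\sigma_k\pm\Sigma_k$. With a suitable choice of signs,
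\[
C_{12}=\frac1{A_1A_2},\qquad B_{12}=\frac1{B_{21}}=\frac{A_1}{A_2},\qquad A_1A_2=\varphi r .
\]
Put $m=A_1^2-A_2^2$ and $S'=S_1-(s_1+s_2)/2$. The sum and the difference of the equations (\ref{e2}) become
\begin{equation}\label{e4}
4S'\xi=m\delta\,\nu,\qquad mS'\nu=\delta(2\varphi^2\nu-\xi).
\end{equation}
Since $S'$ is self-adjoint, $m^2|\nu|^2=4(2\varphi^2-\chi^2)$. By (\ref{xinu}) this is
\begin{equation}\label{heron}
(\chi^2-\varphi^2)^2-\varphi^2r^2=\chi^2\varphi^4w^2a^2/N^2 ,
\end{equation}
which is impossible if $\chi=\varphi$. It remains to treat a regular horizon.

Suppose first that $a\not\equiv0$. Where $a\neq0$, the vectors $\xi,\nu$ are independent, so $m\neq0$ by (\ref{e4}). Then $S'$ has the two distinct real eigenvalues $\frac\delta2(A_1\pm A_2)/(A_1\mp A_2)$. Pairing the first equation of (\ref{e4}) with the corresponding eigenvectors $U_\pm$ gives
\[
\langle\xi,U_\pm\rangle=\tfrac12(A_1\mp A_2)^2\,\nu(U_\pm)=(\varphi^2\mp\varphi r)\,\nu(U_\pm).
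\]
In particular $\nu(U_\pm)\ne0$. By (\ref{radial}), $\dot S_1$ commutes with $S_1$, so the eigenlines do not depend on $\rho$. Normalizing $\nu(U_\pm)=1$, we obtain $\chi^2(1-c_\pm a)=\varphi^2\mp\varphi r$ with constants $c_\pm=dt(U_\pm)$. Subtraction gives $(c_+-c_-)\chi^2a=2\varphi r$ for all $\rho>0$. This contradicts $a(0)=0$.

Suppose next that $a\equiv0$. Then (\ref{heron}) gives $2\chi^2=(A_1\pm A_2)^2$. Put
\[
x_1=\sqrt2A_1,\qquad x_2=\pm\sqrt2A_2,\qquad x_3=x_1+x_2,
\]
so that $x_3^2=4\chi^2$. The metric is diagonal in a fixed frame, and is of the type studied in~\cite{cglp}. Equation (\ref{orbitric}) gives the orbit eigenvalues
\[
o_1=\frac1{x_1^2}-\frac2{x_2x_3},\qquad o_2=\frac1{x_2^2}-\frac2{x_1x_3},\qquad o_3=\frac4{x_1x_2}.
\]
If $s_3$ denotes the eigenvalue of $S_1$ along $\xi$, then by (\ref{gauss})
\[
x_is_i=x_io_i-\ddot x_i-(\tr\Pi)\dot x_i+\dot x_i^2/x_i\qquad(i=1,2,3).
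\]
The first equation of (\ref{e4}), paired with $\xi$, says $x_1s_1+x_2s_2=x_3s_3$. The terms in $\ddot x_i$ and $\tr\Pi$ cancel in this combination, and we are left with
\[
(\dot x_1x_2-x_1\dot x_2)^2=2x_1^2+2x_2^2+3x_3^2 .
\]
At the horizon the left side vanishes and the right side is positive. Case II is excluded.

\subsection{The $s_1\equiv s_2=s$ case}

The symmetric and antisymmetric parts of (\ref{alg}) now give $S_1\xi=s\xi$ and $w(S_1-s)\nu=0$. The timelike direction orthogonal to $\xi$ is then an eigendirection too, with eigenvalue $\lambda_0$, and
\[
(\lambda_0-s)\,aw=0 .
\]
Suppose that $\hat G$ is not Einstein.

If $\lambda_0\not\equiv s$, then $aw\equiv0$. Moreover $[S,\Pi]=0$ forces the mixed component of $\Pi$, which is proportional to $\dot a$, to vanish.

If $\lambda_0\equiv s$, then $\lambda_\rho\not\equiv s$, and (\ref{radial}) shows that $\Pi$ is scalar. Hence $\dot a=0$, and the orbits are Einstein by (\ref{gauss}). Applying $\mathrm{Ric}^o_1$ to $\xi$ shows that $\beta^2\nu$ is parallel to $\xi$, so again $aw\equiv0$.

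In both situations we may take $a=0$. The restriction of (\ref{radial}) to $T$ is then $\dot s\,\mathbf 1=(\lambda_\rho-s)\Pi|_T$. If $\lambda_\rho\equiv s$, then $s$ is constant, and so is $\lambda_0\ne s$ because $\mathcal R$ is constant. The equation $\dot\lambda_0=(\lambda_\rho-\lambda_0)\dot N/N$ then makes $N$ constant. Otherwise $\Pi|_T$ is scalar, and the metric of $T$ is $R(\rho)^2\gamma$ with a fixed Einstein metric $\gamma$.

The invariant Einstein metrics on $T$ are known~\cite{adf}, and (\ref{orbitric}) recovers them quickly. Set $\varphi=1$, $x=\chi^2$, $q=1/r^2$ and $v=w^2/r^2$. The components of the Ricci tensor are
\begin{align*}
o_{11}&=q+v-\tfrac x2[(q-v)^2+v]-\tfrac v{2x},& o_{22}&=1-\tfrac x2(v+1)+\tfrac v{2x},\\
o_{12}&=\tfrac wr\left[1-\tfrac x2(v-q+1)-\tfrac1{2x}\right],& o_{77}&=\tfrac x2[(q-v)^2+2v+1]-\tfrac vx .
\end{align*}
For $w=0$, the Einstein condition gives $x=2/(q^2+2)$ and $(q-1)(q^2-q+1)=0$. This is the metric (\ref{T11}). For $w\neq0$, put $j=1-1/x<1$. Then $o_{12}=0$ gives $q-v=j^2$, and the other two conditions are
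\[
j\,[3v(2-j)+2+j^3]=0,\qquad(1+j)(2v-1+2j+j^2)=0 .
\]
The root $j=-1$ would give $v<0$. Eliminating $v$ leaves $j(j-1)^2(j+2)=0$, so $v=1/2$ and $j=0$ or $j=-2$. These are the Einstein product $S^2\times S^3$ and its mirror form. We have proved the following.

\begin{theorem}\label{t1}
Let (\ref{metric}) be a non-Einsteinian solution of (\ref{yang}) with a round fibre or with a regular horizon. Then $\fe=\fv=0$, one may take $a=0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\hat G=-N^2dt^2+d\rho^2+R^2\gamma_{1,1}$;
\item[(b)] $\hat G=-N^2dt^2+d\rho^2+R^2d\Omega_2^2+L^2d\Omega_3^2$, in direct or mirror form;
\item[(c)] $\hat G$ is the product of the time axis and an Einstein six-manifold, and has no horizon.
\end{enumerate}
In particular, a black hole with a round fibre and $F\not\equiv0$ is an Einstein space.
\end{theorem}

\subsection{The $\chi=\varphi$, $\dot r^2=N^2$ case}

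We now consider the ansatz of~\cite{K}, with a regular horizon and $F\not\equiv0$. By Theorem~\ref{t1}, $\hat R_{AB}=\Lambda\hat G_{AB}$. The standard Kaluza--Klein formulas~\cite{cho} for the internal and mixed components give
\begin{gather}
\fb^2-\fe^2=\fu^2-\fv^2,\qquad
\frac{(Nr^2\varphi^2\dot\varphi)^{\textstyle\cdot}}{Nr^2\varphi^3}=\frac1{2\varphi^2}-\Lambda+\frac{\varphi^2}2(\fu^2-\fv^2),\label{k1}\\
(N\varphi^5\dot w)^{\textstyle\cdot}=-N\varphi^5w\left(\fb+\frac{a^2}{N^2}\right),\qquad(\varphi^5r^2\fe)^{\textstyle\cdot}=\frac{2\varphi^5aw^2}N .\label{k2}
\end{gather}
In the component along a radial null vector, the terms in $r$ cancel because $\dot r^2=N^2$. What remains is
\begin{equation}\label{k3}
3\left(\ddot\varphi-\dot N\dot\varphi/N\right)=-\varphi^3(\fu^2+\fv^2).
\end{equation}

Let a subscript $0$ denote a horizon value. The first equation of (\ref{k1}) gives $\fe_0^2=\fb_0^2$, and after reversing time if necessary, $\fe_0=\fb_0$. From (\ref{F}) and (\ref{k2}),
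\[
\fu=-\frac{w_0\fb_0}{2r_0}\rho+O(\rho^3),\qquad\fv=\frac{w_0\fb_0}{2r_0}\rho+O(\rho^3).
\]
Suppose that $w_0\fb_0\ne0$. Then $\fu+\fv=O(\rho^3)$ and $\fu^2-\fv^2=O(\rho^4)$, so $\fb-\fe=O(\rho^4)$. Equations (\ref{F}) and (\ref{k2}) also give
\[
(\fb-\fe)^{\textstyle\cdot}=-\frac{2\dot r}r(\fb-\fe)-\frac{2w}r(\fu+\fv)+5\fe\frac{\dot\varphi}\varphi ,
\]
whence $\dot\varphi=O(\rho^3)$. The right side of the second equation of (\ref{k1}) then vanishes at $\rho=0$, and so it is $O(\rho^4)$. Integration gives $\dot\varphi=O(\rho^5)$. The left side of (\ref{k3}) is now $O(\rho^4)$, while its right side is exactly of order $\rho^2$. This contradiction shows that $w_0\fb_0=0$.

For given metric functions, a regular solution of (\ref{k2}) is determined by $(w_0,\fe_0)$. Indeed, the integrated equations bound the supremum on $[0,\rho]$ of the difference of two such pairs $(w,\fe)$ by $O(\rho^2)$ times itself. If $\fb_0=0$, then $w\equiv\pm1$ and $a\equiv0$, so $F\equiv0$, contrary to our assumption. Hence $w_0=0$, and $w\equiv0$ by the same estimate.

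Now $\varphi^5r^2\fe$ is constant and $\fe=\fb=r^{-2}$. Thus $\varphi$ is constant and $\Lambda=1/(2\varphi^2)$. The angular equation $d(rf)/dr=1-\Lambda r^2-\varphi^2/(2r^2)$ gives
\begin{equation}\label{dyon}
f=1-\frac{2M}r+\frac{\varphi^2}{2r^2}-\frac{r^2}{6\varphi^2}.
\end{equation}

\begin{theorem}\label{t2}
In the round-sphere ansatz of~\cite{K}, with arbitrary $f$, $\varphi$, $J$ and $K$, the only solution with a regular horizon and nonzero field strength is the RNdS (anti-)dyon (\ref{dyon}).
\end{theorem}

\section{Static black hole solutions}

Both classes (a) and (b) have the form $-N^2dt^2+d\rho^2+\sum_iR_i^2\gamma_i$, where $\gamma_i$ has dimension $d_i$ and $\mathrm{Ric}(\gamma_i)=(d_i-1)\gamma_i$. Put $H_i=\dot R_i/R_i$ and $\kappa_i=(d_i-1)/R_i^2$. We include time as the index $0$, with $R_0=N$ and $d_0=1$, and write $H=\sum d_iH_i$. The tangential equations hold identically, so (\ref{yang}) is equivalent to
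\begin{gather}
\dot H_i=\kappa_i-\lambda_i-HH_i,\qquad\dot\kappa_i=-2H_i\kappa_i,\qquad\dot\lambda_i=H_i(\lambda_\rho-\lambda_i),\label{sys}\\
\lambda_\rho=\sum d_i(\lambda_i-\kappa_i)+H^2-\sum d_iH_i^2 .\label{lrho}
\end{gather}

We first solve the problem near the horizon. Replace (\ref{lrho}) by $\lambda_\rho=\mathcal R-\sum d_i\lambda_i$ with a constant $\mathcal R$. Write $H_0=1/\rho+\rho n_0$ and $H_i=\rho n_i$ for $i\neq0$. Up to analytic terms containing a factor $\rho^2$, the system (\ref{sys}) becomes
\[
\rho\dot n_0=-\lambda_0-2n_0-\sum d_in_i,\quad\rho\dot n_i=\kappa_i-\lambda_i-2n_i,\quad\rho\dot\lambda_0=\lambda_\rho-\lambda_0,\quad\rho\dot\lambda_i=\rho\dot\kappa_i=0,
\]
where $i\ne0$ outside the sum. The linear part is triangular, with eigenvalues $-3$, $-2$ and $0$.

The Briot--Bouquet theorem~\cite{iksy} concerns an analytic system $s\,dZ/ds=\Phi(s,Z)$ with $\Phi(0,Z_0)=0$. If $\partial_Z\Phi(0,Z_0)$ has no positive integer eigenvalue, there is a unique analytic solution with $Z(0)=Z_0$, and it depends analytically on parameters. We apply it with $s=\rho^2$. A smooth solution with the same data has the same Taylor series, and then coincides with the analytic one by Gronwall's inequality.

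If $\epsilon$ is the difference between the two expressions for $\lambda_\rho$, the contracted Bianchi identity gives $\dot\epsilon=-2H\epsilon$. Thus $\epsilon\prod R_i^{2d_i}$ is constant, and it vanishes because $N(0)=0$. Consequently, up to the normalization of $t$, \emph{there is exactly one regular solution for each choice of $\mathcal R$ and of $R_i(0)>0$, $\lambda_i(0)$ with $i\neq0$}. It is analytic in $\rho^2$, so it extends through the horizon in Eddington--Finkelstein coordinates.

\subsection{The case of one warping function}

Let there be one fibre, of dimension $p\geq2$, with radius $R$ and Ricci eigenvalue $\lambda_F$. The value $p=5$ covers class (a) and the Einstein product $S^2\times S^3$. The value $p=2$ covers class (b) with constant $L$. We write
\[
\mathcal R=-(p+1)(p+2)k,\qquad k\geq0,
\]
and use conformal coordinates of the kind employed in quadratic gravity~\cite{podolsky}:
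\[
\hat G=R^2\left(-h\,dt^2+\frac{dz^2}h+\gamma\right),\qquad y=\frac1R,\qquad u=R^{p/2}.
\]
The horizon is at $z=0$, its radius is $R_h$, and a prime denotes $d/dz$. The Ricci eigenvalues are given by
\begin{gather}
\lambda_F=(p-1)y^2+y(hy')'-(p+1)hy'^2,\qquad\lambda_\rho-\lambda_0=p\,hyy'',\label{eig}\\
Q\equiv2R(\lambda_F-\lambda_0)=y(h''+2p-2)-p\,h'y'.\label{Q}
\end{gather}

By the Bianchi identity, the two Codazzi equations in (\ref{sys}) are equivalent to their difference together with the constancy of $\mathcal R$. Their difference is
\begin{equation}\label{Qp}
Q'=-p\,h'y'',
\end{equation}
that is, $yh'''=(p-1)y'(h''-2)$. It integrates to
\begin{equation}\label{heq}
h''=2-2cR^{1-p}
\end{equation}
with a constant $c$. The scalar curvature is
\begin{equation}\label{scal}
\mathcal R=y^2[p(p-1)-h'']+2(p+1)y(hy')'-(p+1)(p+2)hy'^2,
\end{equation}
and this equation can be written as
\begin{equation}\label{ueq}
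(hu')'=\frac p4V(R)\,u,\qquad V(R)=p-2+\frac{2cR^{1-p}}{p+1}+(p+2)kR^2 .
\end{equation}

We introduce the hair parameter $\eta=cR_h^{1-p}$ and the two values
\begin{equation}\label{eta}
\eta_-=-\frac{p+1}2\left[p-2+(p+2)kR_h^2\right],\qquad\eta_E=\frac{p(p+1)}2\left(1+kR_h^2\right).
\end{equation}
Evaluating (\ref{Q}) and (\ref{ueq}) at the horizon gives
\begin{equation}\label{hor}
(\lambda_F-\lambda_0)(0)=\frac{(p+2)(\eta_E-\eta)}{2(p+1)R_h^2}.
\end{equation}
Hence $(k,R_h,\eta)$ may be used as the horizon data. At $\eta=\eta_E$ we recover the Einstein black hole $N^2=\dot R^2=1-2M/R^{p-1}+kR^2$~\cite{birmingham,ghp}.

The function $R^{p-1}V(R)$ is nondecreasing, and it vanishes at $R_h$ when $\eta=\eta_-$. By (\ref{ueq}), $R$ is therefore strictly increasing for $\eta>\eta_-$ and strictly decreasing for $\eta<\eta_-$. At $\eta=\eta_-$ it is constant, and the solution is the product of $AdS_2$ with the fibre.

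\subsubsection{The $c=k=0$ case}

After a shift of $z$ and a rescaling, $h=z^2-1$. Then (\ref{ueq}) is Legendre's equation of degree $p/2-1$. For $p=5$, the solution regular at $z=1$ gives the exact WYKK black hole
\begin{equation}\label{exact}
\boxed{\;\hat G=R_h^2\,[P_{3/2}(z)]^{4/5}\left[-(z^2-1)\,dt^2+\frac{dz^2}{z^2-1}+\gamma_{1,1}\right].\;}
\end{equation}
It has unit magnetic charge and a squashed fibre with $\chi^2/\varphi^2=2/3$. Its scalar curvature vanishes, while
\[
\lambda_F-\lambda_0=\frac1{R^2}\left(5+\frac{2zP_{3/2}'}{P_{3/2}}\right).
\]
At the horizon $z=1$, the eigenvalues are $\lambda_0=\lambda_\rho=-25/(4R_h^2)$ and $\lambda_F=5/(2R_h^2)$. The exterior $z>1$ is regular because $P_{3/2}>0$ there. Since
\[
P_{3/2}(0)=\frac{\sqrt\pi}{\Gamma(7/4)\Gamma(-1/4)}<0,
\]
the interior ends at the largest zero of $P_{3/2}$ in $(0,1)$. There $\lambda_F-\lambda_0$ diverges, so the horizon hides a spacelike curvature singularity.

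\subsubsection{The $\eta_-<\eta<\eta_E$ case}

Put $\Delta_1=\lambda_F-\lambda_\rho$ and $\Delta_2=\lambda_\rho-\lambda_0$. Equations (\ref{sys}) and the constancy of $\mathcal R$ give
\begin{gather}
(N^2\Delta_2)^{\textstyle\cdot}=pN^2\frac{\dot R}R\Delta_1,\qquad(R^{p+1}\Delta_1)^{\textstyle\cdot}=R^{p+1}\frac{\dot N}N\Delta_2,\label{coop}\\
(R^p\dot N)^{\textstyle\cdot}=-\lambda_0NR^p,\qquad(p+2)\lambda_0=\mathcal R-p\Delta_1-(p+1)\Delta_2 .\notag
\end{gather}
At the horizon, $\Delta_2=0$, $\dot N>0$, and $\Delta_1>0$ by (\ref{hor}). As long as $\Delta_1$ and $\dot N$ are positive, $N^2\Delta_2$ increases. Then $R^{p+1}\Delta_1$ increases, $\lambda_0<0$, and $R^p\dot N$ increases. None of these quantities can return to zero, so throughout the exterior
\begin{equation}\label{signs}
\dot R>0,\qquad\dot N>0,\qquad\lambda_0<\lambda_\rho<\lambda_F .
\end{equation}
In particular $Q>0$, and $y$ is decreasing and convex. Since $\dot\lambda_F=-\Delta_1\dot R/R\neq0$, the Ricci tensor is not parallel.

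Let $(0,z_*)$ be the maximal interval on which $h$ and $y$ are positive. On it, $y'$ and $h''$ are bounded.

\emph{Suppose that $z_*<\infty$.} Since $N^2=h/y^2$ increases, the solution can end only with $y\to0$. Then $h''\to2$. If also $h\to0$, we would have $h'<0$ near $z_*$. There $Q$ would be positive and increasing by (\ref{Qp}), although (\ref{Q}) gives $Q<y(h''+2p-2)\to0$. Hence $h(z_*)>0$.

For $k=0$, (\ref{ueq}) is then a linear equation with bounded coefficients, and $u$ cannot blow up. So $k>0$. The inequality $0<\Delta_2<yQ/2$ shows that $y''$ is bounded, and (\ref{scal}) gives $hy'^2\to k$. Thus $y^2\hat G$ extends nondegenerately to $z_*$, where $y$ has a simple zero. The boundary lies at infinite distance, and the sectional curvatures tend to $-k$.

\emph{Suppose that $z_*=\infty$.} If $R$ were bounded, (\ref{ueq}) would give $hu'\geq\mathrm{const}\cdot z$ with $h=O(z^2)$ for large $z$, forcing $u\to\infty$. Hence $y\to0$, $h\sim z^2$ and $h'\sim2z$. Convexity gives $z|y'(z)|\le2[y(z/2)-y(z)]\to0$. Since $y''>0$, equation (\ref{scal}) implies
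\[
(p+2)(hy'^2-k)\geq2yh'y'+O(y^2),
\]
and the limit $z\to\infty$ gives $k=0$.

To find the asymptotic form, put $d\zeta=dz/\sqrt h=d\rho/R$, $X=\sqrt h\,u'/u$ and $Y=h'/(2\sqrt h)$. For every value of $\eta$ we have
\begin{equation}\label{ric}
\frac{dX}{d\zeta}=\frac p4V-YX-X^2,\quad\frac{dY}{d\zeta}=\frac{h''}2-Y^2,\quad\dot R=\frac{2X}p,\quad\frac{R\dot N}N=\dot R+Y .
\end{equation}
Here $\zeta\to\infty$, $Y\to1$, $V\to p-2$ and $X>0$, so $X\to(p-2)/2$. It follows that
\[
\rho,R,N\to\infty,\qquad\dot R\to\frac{p-2}p,\qquad\frac{R\dot N}N\to\frac{2(p-1)}p ,
\]
and that the curvature is $O(R^{-2})$.

\subsubsection{The $\eta<\eta_-$ case}

Now $c<0$, $h$ is increasing, $X<0$ and $V\le-\mathrm{const}\cdot R^{1-p}$. Since $h''$ increases, the second equation of (\ref{ric}) gives $Y\leq\mathrm{const}\cdot R^{(1-p)/2}$ beyond any fixed exterior point. The first equation then gives $dX/d\zeta<0$ at $X=-\varepsilon$ when $\varepsilon$ is small enough. Hence $\dot R$ stays below a negative constant, and $R$ reaches zero at finite distance. There the combination of sectional curvatures
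\[
-\frac{\ddot N}N+\frac{\dot N\dot R}{NR}+\frac{\ddot R}R+\frac{1-\dot R^2}{R^2}=\frac c{R^{p+1}}
\]
diverges.

\subsubsection{The $\eta>\eta_E$, $k=0$ case}

While $h'\geq0$, both $R$ and $N=R\sqrt h$ increase. By (\ref{hor}) and (\ref{coop}), $\Delta_1$, $\Delta_2$ and $Q$ are then negative. Equation (\ref{Q}) gives $h''<2-2p$, which also bounds $R$ through (\ref{heq}). So $h'$ has a first zero $z_1$, at a regular point.

Equation (\ref{coop}) implies
\[
(N^2R^p\Delta_2)'=\frac p2N^2R^{p-2}R'Q .
\]
As long as $Q<0$, this keeps $\Delta_2$, and hence $y''$, negative. Also $h'$ cannot return to zero, since $h''<0$ at such a point. By (\ref{Qp}), $Q$ then decreases. Thus beyond $z_1$ we have $h'<0$, $y''<0$ and $Q\leq Q(z_1)<0$.

Since $y$ is concave and decreasing, $z_*<\infty$. Moreover $h(z_*)=0$, because otherwise the linear equation (\ref{ueq}) would continue the solution. As $hu'$ is positive and increasing and $h=O(z_*-z)$, we have $R\to\infty$ and $h''\to2$. If $h'(z_*)=0$, then $Y\to-1$ and $X$ is bounded by (\ref{ric}). This would give $Q=y(h''+2p-2+4XY)\to0$, which is impossible. So the zero of $h$ is simple.

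Integrating (\ref{ueq}) twice gives, near $z_*$,
\[
u\le\mathrm{const}\cdot|\ln(z_*-z)|\left(1+\int_0^zu\,dz\right).
\]
By Gronwall's inequality, $u=O(|\ln(z_*-z)|)$, so $z_*$ lies at finite distance. Since $u'\geq\mathrm{const}/(z_*-z)$, the invariant
\[
\lambda_F-\lambda_0=y^2\left(\tfrac12h''+p-1+h'u'/u\right)
\]
diverges there. We collect these results.

\begin{theorem}\label{t3}
Let $p\geq2$, $k\geq0$, $R_h>0$ and $\eta_-<\eta<\eta_E$. The solution with these horizon data is regular for all $0\le\rho<\infty$. It has $R,N\to\infty$, three distinct Ricci eigenvalues outside the horizon, and a non-parallel Ricci tensor.
\begin{enumerate}
\item[(i)] For $k>0$ it is conformally compact and asymptotically locally anti-de Sitter.
\item[(ii)] For $k=0$ its curvature is $O(R^{-2})$, with $\dot R\to(p-2)/p$ and $R\dot N/N\to2(p-1)/p$.
\end{enumerate}
For $k=0$ the interval is sharp: if $\eta\notin[\eta_-,\eta_E]$, the exterior ends in a curvature singularity at finite distance.
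\end{theorem}

For $\gamma=\gamma_{1,1}$ this is a three-parameter family of monopole black holes. When $k=0$, the interval is $-9<\eta<15$, and (\ref{exact}) is the member $\eta=0$. The spatial slices are then asymptotically conical, and $d\ln N/d\ln R\to8/3$. None of these solutions has $g_{tt}g_{rr}=-1$, since that condition would give $\Delta_2=0$.

\subsection{The case of two warping functions}

In class (a) the fibre grows with the area radius. Class (b) allows the extra dimensions to stay of finite size. We label its two fibres by $2$ and $3$, with $R_2=R$ and $R_3=L$.

\subsubsection{The anti-de Sitter case}

Equations (\ref{sys}) and (\ref{lrho}) form an autonomous system for $H_0,H_2,H_3$, $\kappa_2,\kappa_3$ and $\lambda_0,\lambda_2,\lambda_3$. The asymptotic region of $AdS_4\times S^3$ corresponds to a two-dimensional surface of equilibria, parametrized by $x=\sqrt k>0$ and $L$:
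\[
H_0=H_2=x,\qquad H_3=\kappa_2=0,\qquad\lambda_0=\lambda_2=-3x^2,\qquad\kappa_3=\lambda_3=2/L^2 .
\]
The linearization at such a point is block triangular, with the following blocks.
\begin{itemize}
\item The perturbations of $H_3$ and $\kappa_3-\lambda_3$ have the characteristic equation $s^2+3xs+2/L^2-3x^2=0$.
\item Those of $\kappa_3$, $\kappa_2$, $\lambda_0-\lambda_2$ and $H_0-H_2$ have the eigenvalues $0$, $-2x$, $-x$ and $-3x$.
\item Those of $(H_0+2H_2)/3$ and $(\lambda_0+2\lambda_2)/3$ have the matrix $\left(\begin{smallmatrix}-6x&-1\\12x^2&2x\end{smallmatrix}\right)$, with eigenvalues $0$ and $-4x$.
\end{itemize}
If $kL^2<2/3$, the kernel is the tangent plane of the surface of equilibria, and the other six eigenvalues have negative real parts. Under these conditions, the generalized principle of linearized stability~\cite{psz} states that every orbit starting near the equilibrium exists for all later $\rho$ and converges exponentially to a nearby equilibrium.

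The Schwarzschild--$AdS_4$ solution times $S^3$ converges to such an equilibrium. By continuous dependence on the five horizon data, all nearby solutions enter its neighbourhood. Exponential convergence shows that $L$ and $N/R$ have finite positive limits. Finally, $2n_3(0)=2/L(0)^2-\lambda_3(0)$, so $L$ is nonconstant whenever this number is nonzero. In that case $\lambda_3$ is nonconstant too, because $\lambda_\rho\neq\lambda_3$.

\begin{theorem}\label{t4}
Consider any Schwarzschild--$AdS_4\times S^3$ black hole with $kL^2<2/3$. All sufficiently close horizon data $(\mathcal R,R(0),L(0),\lambda_2(0),\lambda_3(0))$ define black holes that are regular for $0\leq\rho<\infty$ and asymptotic to $AdS_4\times S^3$. If $\lambda_3(0)\neq2/L(0)^2$, their warping function is nonconstant and their Ricci tensor is not parallel.
\end{theorem}

\subsubsection{The asymptotically flat case}

Write $O_2(\rho^{-\tau})$ for a function whose $j$th derivative is $O(\rho^{-\tau-j})$ for $j=0,1,2$. We call (\ref{metric}) \emph{asymptotically Kaluza--Klein flat} if, for some $\tau>0$ and positive constants $\varphi_\infty,\chi_\infty$,
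\[
N-1,\quad r/\rho-1,\quad\varphi-\varphi_\infty,\quad\chi-\chi_\infty\ =O_2(\rho^{-\tau}),\qquad w,\ a=O_2(1).
\]
Consider such a solution with a regular horizon. By (\ref{orbitric}) and (\ref{gauss}), $\lambda_\rho\to0$ while $\hat R_{77}\to\chi_\infty^2/(2\varphi_\infty^4)$. The solution is therefore not Einstein, and Theorem~\ref{t1} applies. Class (a) has $r=\varphi$, and the mirror form has $r<\chi$, so both are excluded. This leaves the direct form of class (b).

Put $\psi=\dot L$. The equation $(\lambda_3L)^{\textstyle\cdot}=\lambda_\rho\dot L$ in (\ref{sys}) becomes
\[
\ddot\psi+(H_0+2H_2+H_3)\dot\psi+\left[\frac{2(1-\psi^2)}{L^2}-H_0^2-2H_2^2\right]\psi=0 .
\]
For $W=(NR^2L)^{1/2}\psi$ it takes the form
\[
\ddot W+\left[2/L^2+O(\rho^{-2})\right]W=0 .
\]
The energy $\mathcal E=\dot W^2+2W^2/L^2$ then satisfies $|\dot{\mathcal E}|\leq\mathrm{const}\cdot(\rho^{-2}+|\dot L|)\,\mathcal E$, with an integrable coefficient. Hence $\mathcal E$ either vanishes identically or has a positive limit. The fall-off conditions give $\mathcal E\to0$, so $L$ is constant.

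The four-dimensional factor now solves (\ref{yang}) with $p=2$. Its scalar curvature is constant and tends to zero, so $k=0$. Since $N$ is bounded and $R\to\infty$, Theorem~\ref{t3} leaves only $\eta=\eta_E$.

\begin{theorem}\label{t5}
An asymptotically Kaluza--Klein flat solution (\ref{metric}) of (\ref{yang}) with a regular horizon is the product of the Schwarzschild metric and a round three-sphere, with $F=0$.
\end{theorem}

Table~\ref{tab} compares the solutions of this section with those of~\cite{K}.

\begin{table}[ht]
\centering
\caption{\label{tab}Black holes of the seven-dimensional WYKK theory.}
\medskip
\begin{tabular}{llll}
\hline
Solution & Gauge field & Fibre & Ricci tensor\\
\hline
RNdS dyon~\cite{K} & dyon & round, constant & Einstein\\
Schwarzschild--(A)dS~\cite{K} & pure gauge & round, constant & parallel\\
Tangherlini type~\cite{K} & pure gauge & round, growing & Einstein\\
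Equation (\ref{exact}), Theorem~\ref{t3} & monopole & squashed, growing & not parallel\\
Theorem~\ref{t4} & pure gauge & round, finite limit & not parallel\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

We have classified the non-Einsteinian black holes of the seven-dimensional WYKK theory in the spherically symmetric ansatz (\ref{metric}). The algebraic part of the field equation removes the electric field and leaves only the geometries $T^{1,1}$ and $S^2\times S^3$. This explains the outcome of~\cite{K}. With a round fibre, a charged black hole must be an Einstein space, and with $g_{tt}g_{rr}=-1$ in addition it must be the RNdS dyon.

Once both restrictions are dropped, the theory has charged black holes whose Ricci tensor is not parallel. They include the closed-form solution (\ref{exact}) and fill the interval (\ref{eta}). Black holes with scalar hair and extra dimensions of finite size exist with anti-de Sitter asymptotics. With flat asymptotics they do not, and the Schwarzschild solution is unique.

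We have not classified the Einstein solutions of (\ref{metric}) outside the ansatz of~\cite{K}, which is a problem of ordinary seven-dimensional general relativity. Degenerate horizons, the range $\eta>\eta_E$ for $k>0$, the global behaviour for $k<0$, and the stability of the new solutions also remain open.

\end{document}
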